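\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\ov}{\overline}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Rapidly rotating convection below the energy space]
{Weak solutions of a rapidly rotating convection model without thermal diffusion below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a three-dimensional model of rapidly rotating convection at infinite Prandtl number without thermal diffusion, for which Cao, Guo and Titi constructed unique global weak solutions from $L^6$ data. We extend the theory to data of infinite energy. Global weak solutions exist for all data in $L^p$ with $p\ge 7/5$, and they remain in $L^p$ if $p\ge 7/4$. For every finite $p>4/3$, all data in $L^p$ have a local solution, and a dense $G_\delta$ set of data have a unique global solution, which depends continuously on the data. The exponents $7/4$ and $4/3$ are sharp in the following sense. Smooth data that are arbitrarily small in $L^p$ can produce, in an arbitrarily short time, solutions that are arbitrarily large in $L^p$ if $p<7/4$, and arbitrarily large even in $L^1$ if $p<4/3$.
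\end{abstract}

\maketitle

\section{Introduction}

A fluid that is heated from below and rotates rapidly organizes itself into tall, thin columns. Sprague, Julien, Knobloch and Werne \cite{SJKW} (see also \cite{JK}) described this regime by a reduced system, obtained from the rotating Boussinesq equations in the limit of small Rossby number. In the reduced system, advection and viscosity act in the horizontal directions only.

The analysis of these equations was taken up by Cao, Guo and Titi. In \cite{CGT-2} they proved global regularity in the presence of an additional weak dissipation. In \cite{CGT-3} they treated the limit of infinite Prandtl number, where the velocity is a linear function of the temperature, and proved global well-posedness in $L^2$ with the help of horizontal thermal diffusion. In \cite{CGT} they removed the diffusion. The main theorem of \cite{CGT}, which is the closest earlier result to ours, provides a unique global weak solution for every initial temperature in $L^6$. Continuous dependence is proved there for strong solutions only.

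In this paper we ask how much integrability the non-diffusive model really needs. It is instructive to compare with the transport--Stokes system, its non-rotating relative. There, Mecherbet and Sueur \cite{MS} proved well-posedness in $L^1\cap L^3$, and Inversi \cite{Inv} constructed Lagrangian solutions for all $L^1$ data. Both results rest on the conservation of Lebesgue norms. The rotating model contains a cubic term, the feedback of the mean temperature gradient, which destroys these conservation laws. What remains is the decay of the $L^2$ norm, and the chain of estimates in \cite{CGT} starts from it. For data in $L^p$ with $p<2$ this starting point is lost, and we know of no earlier existence result in that range.

We show that the cubic term creates two thresholds. The $L^p$ norm of the solution is controlled by that of the data if and only if $p\ge 7/4$. The $L^1$ norm is controlled for a short time if $p>4/3$, and it is not if $p<4/3$. For $p\ge 7/5$ our bounds are global in time for all data.

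The estimates use a splitting of the data in the spirit of Calder\'on \cite{Cal}. We split separately in each horizontal layer, at a height that depends on the vertical velocity of the solution in that layer, and we add up the energy balances of only some of the layers. The transport theory of DiPerna and Lions \cite{DL} is applied layer by layer. Its use for compactness is modeled on \cite{BBC,Inv}. Generic uniqueness comes from a Baire category argument that goes back to Orlicz and to Lions \cite{Lions}. Such arguments were recently applied to the Euler equations by Galeati \cite{Gal}, and to the surface quasi-geostrophic equation by Yuzbasioglu \cite{Yuz}. Our counterexamples are built from axisymmetric columns, on which advection vanishes; this property underlies the model of Taylor columns in \cite{GJWK}. We assemble exact steady states from columns of many sizes, placed at the heights of a Cantor-like set.

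\section{Main results}

\subsection{The Model}

Let $\T=\R/2\pi\mathbb Z$ and $\Omega=\T^2\times\T$, with horizontal variable $x\in\T^2$ and vertical variable $z\in\T$. The system studied in \cite{CGT} is
\begin{align}
&\psi_z=\theta+\Delta_h w, \label{m1}\\
&-w_z=\Delta_h\omega, \label{m2}\\
&\theta_t+\bu\cdot\nabla_h\theta+w\,\Theta_z=0, \label{m3}\\
&(\ov{\theta w})_z=\Theta_{zz}, \label{m4}
\end{align}
where $\bu=\nabla_h^\perp\psi$ and $\omega=\Delta_h\psi$. The operators $\nabla_h$ and $\Delta_h$ act in $x$, and a bar denotes the mean over $x$. The temperature fluctuation $\theta$, the stream function $\psi$ and the vertical velocity $w$ have zero horizontal mean. The mean temperature $\Theta(z,t)$ has zero mean in $z$. In \cite{CGT}, $\theta$ and $\Theta$ are denoted by $\theta'$ and $\ov\theta$.

Equations \eqref{m1}--\eqref{m2} are solved by
\begin{equation}\label{symbol}
\widehat\psi=\frac{-ik_3}{k_3^2+|k|^6}\,\widehat\theta,\qquad
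\widehat w=\frac{|k|^4}{k_3^2+|k|^6}\,\widehat\theta,\qquad k\in\mathbb Z^2\setminus\{0\},\quad k_3\in\mathbb Z .
\end{equation}
We write $\bu[f]$ and $w[f]$ for the velocity that \eqref{symbol} assigns to a function $f$, the modes with $k=0$ being discarded. Equation \eqref{m4} says that $\Theta_z=G$, where
\begin{equation}\label{FNG}
F(z,t)=\ov{\theta w},\qquad N(t)=\int_\T F\,dz,\qquad G=F-N .
\end{equation}
Here and below, the measures on $\T$, $\T^2$ and $\Omega$ are normalized to have mass one. Thus $\theta$ is the only unknown. For smooth $\theta$, Plancherel's theorem shows that the heat flux $N$ equals the viscous dissipation:
\begin{equation}\label{diss}
N=\|\nabla_h\bu\|_2^2+\|\nabla_h w\|_2^2 .
\end{equation}

\subsection{Notations}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ or $L^p(\T)$, and $|\cdot|_p$ for the norm of $L^p(\T^2)$. So $|\theta|_p$ is a function of $(z,t)$. We set $p'=p/(p-1)$ and
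\[
L^p_0=\{f\in L^p(\Omega):\ov f=0\}.
\]
A \emph{layer} is a set $\T^2\times\{z\}$. Since $z$ is only a parameter in \eqref{m3}, we impose this equation in almost every layer.

\begin{definition}\label{def}
A function $\theta$ on $\Omega\times(0,T)$ with $\ov\theta=0$ is a \emph{weak solution} on $[0,T]$ with initial data $\theta_0\in L^1_0$ if the following hold.
\begin{enumerate}[(a)]
\item $\esssup_{t}|\theta|_q\in L^1(\T)$ for some $q\in(4/3,2)$.
\item $F\in L^1(\T;L^2(0,T))$, and $\|\nabla_h\bu\|_2^2+\|\nabla_hw\|_2^2\le N$ for a.e.\ $t$.
\item For a.e.\ $z$, and all $\varphi\in C_c^\infty(\T^2\times[0,T))$,
\[
\int_0^T\!\!\int_{\T^2}\big(\theta\varphi_t+\theta\,\bu\cdot\nabla_h\varphi-Gw\varphi\big)\,dx\,dt+\int_{\T^2}\theta_0\,\varphi(0)\,dx=0 .
\]
\end{enumerate}
A \emph{global} weak solution is a weak solution on $[0,T]$ for every $T>0$.
\end{definition}

We show in Section \ref{sec-aux} that (a) makes $\bu$ and $w$ bounded in almost every layer, so that (b) and (c) are meaningful, and that weak solutions belong to $C([0,T];L^1(\Omega))$. We also show that, for $\theta\in L^\infty(0,T;L^{7/4}_0)$, Definition \ref{def} is equivalent to the usual notion of distributional solution.

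\subsection{Statements of Main Results}

We shall use the main theorem of \cite{CGT} in the following form.

\begin{theoremA}[{\cite[Theorem 2.1]{CGT}}]
For $\theta_0\in L^6_0$ and $T>0$, system \eqref{m1}--\eqref{m4} has exactly one distributional solution $\theta\in L^\infty(0,T;L^6_0)$ with initial data $\theta_0$.
\end{theoremA}

The other regularity properties listed in \cite{CGT} follow from $\theta\in L^\infty(0,T;L^6_0)$, the equations, and the Marcinkiewicz multiplier theorem.

Our first result lowers the exponent for global existence from $6$ to $7/5$.

\begin{theorem}[\textbf{Existence of weak solutions}]\label{thm-ex}
Let $4/3<p\le\infty$ and $\theta_0\in L^p_0$.
\begin{enumerate}[\rm(i)]
\item If $p\ge7/5$, there is a global weak solution with initial data $\theta_0$.
\item If $p<7/5$, there is a weak solution on $[0,T]$, where $T>0$ depends only on $p$ and on a bound for $\|\theta_0\|_p$.
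\item If $p\ge 7/4$, every weak solution on an interval $[0,T]$ satisfies
\begin{equation}\label{persist}
\sup_{0\le t\le T}|\theta(z,t)|_p\le C\big(1+|\theta_0(z)|_p\big)\quad\text{for a.e. }z,
\end{equation}
where $C$ depends only on $p$, $T$ and a bound for $\|\theta_0\|_p$. In particular $\theta\in L^\infty(0,T;L^p_0)$. If $p<\infty$, then $\theta\in C([0,T];L^p_0)$.
\end{enumerate}
\end{theorem}

The second result gives global existence, uniqueness and stability for generic data in the whole range $p>4/3$.

\begin{theorem}[\textbf{Global Hadamard well-posedness for generic data}]\label{thm-gen}
Let $4/3<p<\infty$. There is a dense $G_\delta$ set $\mathcal G\subset L^p_0$, containing $L^p_0\cap L^6_0$, such that the following hold for every $\theta_0\in\mathcal G$.
\begin{enumerate}[\rm(i)]
\item There is a global weak solution $\theta$ with data $\theta_0$, and it is the only weak solution with these data on any interval $[0,T]$.
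\item Let $T>0$, and let $\theta_{0,j}\to\theta_0$ in $L^p_0$. For large $j$ there are weak solutions $\theta_j$ on $[0,T]$ with data $\theta_{0,j}$. For any choice of them, $\theta_j\to\theta$ in $C([0,T];L^1(\Omega))$. If $p\ge7/4$, the convergence holds in $C([0,T];L^p(\Omega))$.
\end{enumerate}
\end{theorem}

For $p=6$ we have $\mathcal G=L^6_0$. Hence the solutions of Theorem A depend continuously on their data in $L^6$, and they are unique in the larger class of Definition \ref{def}.

Since $0\in\mathcal G$, data that tend to zero in $L^p$ give solutions that tend to zero in $L^1$ if $p>4/3$, and in $L^p$ if $p\ge7/4$. The last result shows that neither exponent can be lowered.

\begin{theorem}[\textbf{Norm inflation}]\label{thm-inf}
Let $1\le p<7/4$ and $0<\varepsilon<1$. There is $\theta_0\in C^\infty(\Omega)$, with $\ov{\theta_0}=0$ and $\|\theta_0\|_p\le\varepsilon$, whose unique weak solution satisfies
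\[
\|\theta(t)\|_p\ge1/\varepsilon\quad\text{for all }t\in[\varepsilon,1/\varepsilon].
\]
If $p<4/3$, then $\theta_0$ can be chosen so that $\|\theta(t)\|_1\ge1/\varepsilon$ for all these $t$.
\end{theorem}

\begin{remark}
A column of unit amplitude, width $\lambda^{-1}$ and height $\lambda^{-3}$, of the kind used in Section \ref{sec-inf}, has $\|\theta\|_p^2\sim\lambda^{-10/p}$ and $N\sim\lambda^{-7}$. So the dissipation \eqref{diss} is not bounded on $L^p_0$ when $p<10/7$. As $7/5<10/7$, Theorem \ref{thm-ex}(i) covers data whose dissipation is infinite. By Definition \ref{def}(b), the dissipation of the solution is nevertheless square integrable in time.
\end{remark}

\begin{remark}
Three questions are not settled here. We do not treat the endpoint $p=4/3$. For $4/3<p<7/5$ we prove global existence for generic data, but not for all data. Finally, Theorem \ref{thm-inf} excludes a priori bounds and continuous dependence; it does not assert that some data have no solution.
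\end{remark}

\section{Kernel Estimates and Transport in a Layer}\label{sec-aux}

\subsection{Estimates for the Velocity}

For $0<\nu<1$ let
\[
I_\nu h(z)=\int_\T \operatorname{dist}(z,z')^{-\nu}h(z')\,dz'.
\]
This operator is bounded on every $L^a(\T)$. By the Hardy--Littlewood--Sobolev inequality it maps $L^a$ to $L^b$ if $a>1$ and $1/b=1/a+\nu-1>0$, and it maps $L^1$ to weak $L^{1/\nu}$. By H\"older's inequality it maps $L^a$ to $L^\infty$ if $1/a+\nu<1$.

\begin{lemma}\label{lem-ker}
Let $1\le a\le b\le\infty$ and $j\in\{0,1\}$, and suppose that $\nu=\frac13(1+j+\frac2a-\frac2b)<1$. Then
\begin{equation}\label{ker}
|\nabla_h^j\bu[f]|_b+|\nabla_h^jw[f]|_b\le C\,I_\nu(|f|_a).
\end{equation}
Moreover,
\begin{equation}\label{trace}
\esssup_z|w[f]|_{7/3}\le C\|f\|_{7/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=(-\Delta_h)^{1/2}$. Comparing Fourier coefficients with \eqref{symbol}, we find
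\begin{equation}\label{rep}
\begin{aligned}
w[f](z)&=\frac12\int_\R\Lambda e^{-|s|\Lambda^3}f(z-s)\,ds,\\
\bu[f](z)&=\frac12\int_\R\operatorname{sgn}(s)\,\nabla_h^\perp e^{-|s|\Lambda^3}f(z-s)\,ds .
\end{aligned}
\end{equation}
Let $P$ be $\nabla_h^j\Lambda$ or $\nabla_h^j\nabla_h^\perp$. Its symbol is homogeneous of degree $1+j$ and smooth away from the origin. Hence the kernel of $Pe^{-s\Lambda^3}$ on $\R^2$ is $s^{-(3+j)/3}K(s^{-1/3}x)$, with $|K(x)|\le C(1+|x|)^{-3}$. For $s\le1$ we periodize this kernel and use Young's inequality. For $s\ge1$ we sum the Fourier series, in which $k=0$ does not occur. This gives
\begin{equation}\label{semi}
|Pe^{-s\Lambda^3}h|_b\le Cs^{-\nu}e^{-s/2}|h|_a,\qquad s>0,
\end{equation}
and \eqref{ker} follows.

For \eqref{trace} we use an interpolation argument of Weissler \cite{Wei} and Giga \cite{Giga}. By \eqref{semi}, the sublinear map that sends $h$ to the function $s\mapsto|\Lambda e^{-s\Lambda^3}h|_{7/3}$ on $(0,1)$ is of weak type $(a,b)$, with $\frac1b=\frac1{21}+\frac2{3a}$, for all $a$ near $7/4$. For $a=7/4$ we get $b=7/3>a$. By the Marcinkiewicz interpolation theorem, the map is bounded from $L^{7/4}(\T^2)$ to $L^{7/3}(0,1)$. Using \eqref{semi} for $|s|\ge 1$, we conclude that
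\[
\big|\ov{w[f]\,h}(z)\big|\le\frac12\int_\R|f(z-s)|_{7/4}\,|\Lambda e^{-|s|\Lambda^3}h|_{7/3}\,ds\le C\|f\|_{7/4}|h|_{7/4}.
\]
Now \eqref{trace} follows by duality.
\end{proof}

In particular, for $4/3<q<2$,
\begin{equation}\label{W1}
\|(\bu[f],w[f])(z)\|_{W^{1,q'}(\T^2)}\le C\,I_{4/(3q)}(|f|_q)(z).
\end{equation}
Note that $W^{1,q'}(\T^2)\subset L^\infty(\T^2)$.

\subsection{Transport in a Layer}

We recall what we need from DiPerna and Lions \cite[Sections II and III]{DL}. A divergence-free field $v\in L^1(0,T;W^{1,1}(\T^2))$ has a measure-preserving flow. Composition with the flow defines the solution operators $U(t,s)$ of $f_t+v\cdot\nabla_hf=0$. They satisfy $U(t,s)U(s,r)=U(t,r)$, they are isometries of every $L^a(\T^2)$, and they are strongly continuous in $(t,s)$ if $a<\infty$. Furthermore:
\begin{enumerate}
\item[(T1)] Let $f$ be a distributional solution of $f_t+\nabla_h\cdot(vf)=h$ with data $f_0$, where $f_0$ and $h$ are integrable. If $\int_0^T|f|_q(1+\|v\|_{W^{1,q'}})\,dt<\infty$ for some $1<q<\infty$, then
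\[
f(t)=U(t,0)f_0+\int_0^tU(t,s)h(s)\,ds .
\]
Conversely, if $v$ is bounded, this formula defines a distributional solution.
\item[(T2)] Let $v_j$ be fields of the same kind with $v_j\to v$ in $L^1(\T^2\times(0,T))$, and let $f_j\to f$ in $L^a(\T^2)$, $a<\infty$. Then, for each $s$, $U_j(t,s)f_j\to U(t,s)f$ in $L^a$, uniformly in $t$.
\end{enumerate}
The formula in (T1) is obtained by mollifying $f$ in $x$. By the commutator lemma of \cite{DL}, the error tends to zero in $L^1(\T^2)$ for a.e.\ $t$, and its norm is dominated by $C|f|_q\|v\|_{W^{1,q'}}$.

Let $\theta$ be a weak solution. By \eqref{W1}, $\bu$ and $w$ belong to $L^\infty(0,T;W^{1,q'}(\T^2))$ in almost every layer. So (T1) gives
\begin{equation}\label{duh}
\theta(t)=U(t,0)\theta_0-\int_0^tG(s)\,U(t,s)w(s)\,ds\qquad\text{for a.e. }z,
\end{equation}
where $U$ is generated by $\bu(\cdot,z,\cdot)$. We always use the representative defined by \eqref{duh}. It belongs to $C([0,T];L^1(\Omega))$ by dominated convergence.

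If $\varphi\in C_c^\infty(\Omega\times[0,T))$, then $|\ov{w\varphi}|\le C_\varphi\|\theta\|_1$ by \eqref{rep}. Hence each term in Definition \ref{def}(c) is integrable in $z$, the advection term because all the others are. Thus a weak solution satisfies \eqref{m3} against all such test functions, provided that the integration in $z$ is performed last. In $L^{7/4}$ this proviso is not needed.

\begin{lemma}\label{lem-eq}
Let $\theta_0\in L^{7/4}_0$ and $\theta\in L^\infty(0,T;L^{7/4}_0)$. Then $\theta\bu$ and $Gw$ are integrable on $\Omega\times(0,T)$, and $\theta$ is a weak solution if and only if it is a distributional solution.
\end{lemma}

\begin{proof}
Since $I_{16/21}$ maps $L^{7/4}$ to $L^3$, \eqref{W1} shows that $\bu,\nabla_h\bu\in L^\infty(0,T;L^{7/3}(\Omega))$. By \eqref{trace}, $|w|_{7/3}\le C$ and $|F|\le C|\theta|_{7/4}$. This proves the integrability, so a weak solution is a distributional solution.

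Conversely, let $\theta$ be a distributional solution. Testing with products of a function of $z$ and a member of a countable dense family of functions of $(x,t)$, we obtain (c). The hypothesis of (T1) holds with $q=7/4$ in almost every layer, so \eqref{duh} is valid. Gr\"onwall's inequality then gives $\sup_t|\theta|_{7/4}\le C(1+|\theta_0|_{7/4})$. This proves (a) and the first part of (b). Finally, \eqref{diss} extends from smooth functions to $L^{7/4}_0$ by \eqref{trace}.
\end{proof}

\section{Existence of Weak Solutions}\label{sec-ex}

In this section we prove Theorem \ref{thm-ex}. The estimates are proved for arbitrary weak solutions, because Section \ref{sec-gen} needs them in this generality.

\subsection{A Priori Estimates}\label{sec-apriori}

Let $4/3<p<2$ and $\sigma=\frac2p-1\in(0,\frac12)$. The condition $p>4/3$ means that $\frac1p+\frac\sigma2<1$. So we can fix $\beta\in[\frac74,2)$ such that
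\begin{equation}\label{gamma}
\frac1\gamma:=\frac1p+\frac\sigma\beta<1 .
\end{equation}
Note that $1<\gamma<p$. We consider data of the form
\begin{equation}\label{data}
\theta_0=\theta_0^\flat+\theta_0^\sharp,\qquad M=\|\theta_0^\flat\|_2<\infty,\qquad R=\|\theta_0^\sharp\|_p<\infty .
\end{equation}

\begin{proposition}\label{prop-ap}
For every $B\ge1$ there are $\varepsilon_B>0$ and $C$, depending only on $p$ and $B$, with the following property. Assume that $M,R,T\le B$, and that
\[
\text{either}\quad\min(R,T)\le\varepsilon_B\quad\text{or}\quad p\ge7/5 .
\]
Then every weak solution on $[0,T]$ with data \eqref{data} satisfies
\begin{equation}\label{ap}
\|N\|_{L^2(0,T)}+\|Q\|_\gamma\le C,\quad\text{where}\quad Q(z)=\sup_{0\le t\le T}|\theta|_p+\|G\|_{L^2(0,T)} .
\end{equation}
\end{proposition}

The proof occupies the rest of this subsection.

\subsubsection{Splitting in a Layer}

Fix $\tau\in(0,T]$ and set
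\begin{gather*}
n=n(\tau)=2+\|N\|_{L^2(0,\tau)},\qquad g(z)=\|G\|_{L^2(0,\tau)},\qquad d(z)=\Big(\int_0^\tau|w|_\infty^2\,dt\Big)^{1/2},\\
r(z)=|\theta_0^\sharp|_p,\qquad \phi(z)=|\theta_0^\flat|_2+r\,d^{\,\sigma}.
\end{gather*}
In the layer at height $z$, let $\rho_0$ equal $\theta_0^\sharp$ where $|\theta_0^\sharp|>K:=r\,d^{2/p}$, and zero elsewhere. Let $\eta_0=\theta_0-\rho_0$. We have $|\rho_0|_1\le K^{1-p}r^p$ and $|\theta_0^\sharp-\rho_0|_2^2\le K^{2-p}r^p$. Therefore
\begin{equation}\label{split}
d\,|\rho_0|_1\le\phi,\qquad|\eta_0|_2\le\phi .
\end{equation}
These bounds are obvious if $K=0$. Put $\rho(t)=U(t,0)\rho_0$ and $\eta=\theta-\rho$. Both are measurable in $z$ by (T2). Since $U$ is an isometry, $|\rho(t)|_p\le r$, and $f=\ov{w\rho}$ satisfies $\|f\|_{L^2(0,\tau)}\le\phi$.

By \eqref{duh}, the map $t\mapsto U(0,t)\eta(t)$ is absolutely continuous in $L^2(\T^2)$, with derivative $-G\,U(0,t)w$. Since $\ov{w\eta}=G+N-f$, we obtain
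\[
\frac{d}{dt}|\eta|_2^2=-2G(G+N-f)\le-G^2+f^2-2GN .
\]
Consequently,
\begin{equation}\label{layer}
|\eta(t)|_2^2+\int_0^tG^2\,ds\le2\phi^2-2\int_0^tGN\,ds,\qquad0\le t\le\tau .
\end{equation}
Using $-2GN\le\frac12G^2+2N^2$, we deduce
\begin{equation}\label{layer2}
\sup_{t\le\tau}|\eta|_2\le2(\phi+n),\qquad g\le2(\phi+n),\qquad\sup_{t\le\tau}|\theta|_p\le r+2(\phi+n).
\end{equation}

\subsubsection{Estimate of the Vertical Velocity}

Let $4/3<q<2$ and $\alpha=\frac2\beta-1\in(0,1)$. Since $\ov w=0$ and $q'>2$, Sobolev's and H\"older's inequalities give
\[
|w|_\infty\le C|\nabla_hw|_2^{1-\alpha}|\nabla_hw|_{q'}^{\alpha}.
\]
By Definition \ref{def}(b), $\int_0^\tau\|\nabla_hw\|_2^2\,dt\le\tau^{1/2}n$. We apply H\"older's inequality in $t$, and then in $z$ with $\frac1\beta=\frac{1-\alpha}2+\alpha$. Together with \eqref{W1}, this yields
\begin{equation}\label{d0}
\|d\|_\beta\le C\big(\tau^{1/2}n\big)^{\frac{1-\alpha}2}\Big(\tau^{1/2}\int_\T\sup_{t\le\tau}|\theta|_q\,dz\Big)^{\alpha}.
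\end{equation}
With the exponent $q$ of Definition \ref{def}, this shows that $d\in L^\beta$. By \eqref{gamma}, $\phi\in L^\gamma$. Hence the quantity
\[
S=S(\tau)=\int_\T\Psi(\phi)\,dz,\qquad\Psi(s)=\min\big(s^2/n,\ s\big),
\]
is finite. Clearly $\|\phi\|_1\le n+S$. We now use \eqref{d0} with $q=p$, and insert \eqref{layer2}. As $n\ge2$ and $\beta>1$, we get
\begin{equation}\label{d1}
\|d\|_\beta\le C\tau^{\frac1{2\beta}}(R+S+n).
\end{equation}
Set $\delta=RT^{\sigma/(2\beta)}$. By H\"older's inequality and the bound $\Psi(s_1+s_2)\le4\Psi(s_1)+4\Psi(s_2)$,
\begin{equation}\label{S1}
\|\phi\|_\gamma\le M+C\delta(R+S+n)^\sigma,\qquad S\le\frac{4M^2}n+C\delta(R+S+n)^\sigma .
\end{equation}
Since $\sigma<1$, a bound for $n$ implies bounds for $S$ and $\|\phi\|_\gamma$. In view of \eqref{layer2}, \emph{Proposition \ref{prop-ap} follows once we bound $n(T)$.}

\subsubsection{Estimate of the Heat Flux}

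The function $\phi^2$ need not be integrable, so we integrate \eqref{layer} only over $E=\{z:\phi\le n\}$. On the complement, \eqref{layer2} gives
\begin{equation}\label{bad}
\sup_{t\le\tau}|\eta|_2\le4\phi\quad\text{and}\quad g\le4\phi\quad\text{on }E^c,\qquad\text{while}\quad\int_{E^c}\phi\,dz\le S .
\end{equation}
The key point is that $G$ has zero mean in $z$, and $N$ does not depend on $z$. Hence
\[
-2\int_E\int_0^tGN\,ds\,dz=2\int_{E^c}\int_0^tGN\,ds\,dz\le8n\int_{E^c}\phi\,dz ,
\]
and therefore
\begin{equation}\label{good}
\int_E\Big(|\eta(t)|_2^2+\int_0^tG^2\,ds\Big)dz\le8nS,\qquad0\le t\le\tau .
\end{equation}
Let $Y(t)=\int_\T|\theta(t)|_p\,dz$. Unlike the splitting, $Y$ does not depend on $\tau$. From \eqref{bad} and \eqref{good},
\begin{equation}\label{Y}
\sup_{t\le\tau}Y(t)\le R+\sqrt{8nS}+4S,\qquad\|g\|_1\le\sqrt{8nS}+4S .
\end{equation}

We estimate $N$ from the identity $N=F-G$, which holds in every layer. We take square roots and integrate in $z$. Since $\int_\T|w|_\infty\,dz\le CY$ by \eqref{ker}, the Cauchy--Schwarz inequality gives
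\[
N^{1/2}\le\int_\T|w|_\infty^{1/2}|\theta|_p^{1/2}\,dz+\int_\T|G|^{1/2}\,dz\le CY+\Big(\int_\T|G|\,dz\Big)^{1/2}.
\]
By Minkowski's inequality, $n\le2+C\|Y\|_{L^4(0,\tau)}^2+2\|g\|_1$. We insert the second bound in \eqref{Y} and absorb the factor $\sqrt n$. The result is
\begin{equation}\label{n}
n(\tau)\le C\Big(1+\|Y\|_{L^4(0,\tau)}^2+S(\tau)\Big).
\end{equation}
So far, all constants depend only on $p$.

\subsubsection{The Case $\min(R,T)\le\varepsilon_B$}

By \eqref{Y} and \eqref{n}, there is $L=L(p,B)\ge2$ such that
\[
nS\le5B^2\quad\Longrightarrow\quad n\le L .
\]
Suppose that $n(\tau)\le2L$. Since $\delta\le B^2$, \eqref{S1} first gives $S\le C(p,B)$, and then $nS\le4B^2+C'(p,B)\,\delta$. We choose $\varepsilon_B$ so small that $C'(p,B)\,\delta\le1$ whenever $\min(R,T)\le\varepsilon_B$. Then $n(\tau)\le2L$ implies $n(\tau)\le L$. As $n$ is continuous and $n(0)=2$, we conclude that $n(T)\le L$.

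\subsubsection{The Case $p\ge7/5$}

The quantity $n$ does not depend on $p$ or on the decomposition \eqref{data}, and $\|\theta_0\|_{7/5}\le2B$. To bound $n(T)$ we may therefore take
\[
p=\tfrac75,\qquad\sigma=\tfrac37,\qquad\theta_0^\flat=0,\qquad R\le 2B .
\]
Constants may now depend on $B$. We claim that \eqref{S1} can be improved to
\begin{equation}\label{Slog}
S^2\le C\log n .
\end{equation}

We apply \eqref{ker} with $b=\infty$ to each term of $\theta=1_E\eta+1_{E^c}\eta+\rho$. By \eqref{bad}, we get $d\le d_1+d_2$, where
\[
d_1=C\big\|I_{2/3}(1_E|\eta|_2)\big\|_{L^2(0,\tau)},\qquad
d_2=\min\Big\{d,\ CI_{2/3}(1_{E^c}\phi)+CI_{17/21}r\Big\}.
\]
Thus
\begin{equation}\label{S2}
S\le4\int_\T\Psi\big(r\,d_1^{3/7}\big)\,dz+4\int_\T r\,d_2^{3/7}\,dz .
\end{equation}
Since $I_{2/3}$ maps $L^2$ to $L^6$, Minkowski's inequality and \eqref{good} give $\|d_1\|_6\le C\sqrt{nS}$. Also $\Psi(s)\le n^{-3/11}s^{14/11}$ and $\frac{11}{14}=\frac57+\frac37\cdot\frac16$. Hence
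\begin{equation}\label{S3}
\int_\T\Psi\big(r\,d_1^{3/7}\big)\,dz\le n^{-3/11}\big(R\,\|d_1\|_6^{3/7}\big)^{14/11}\le CS^{3/11}.
\end{equation}
Observe that the powers of $n$ cancel.

Next, $I_{2/3}$ maps $L^1$ to weak $L^{3/2}$, and $I_{17/21}$ maps $L^{7/5}$ to $L^{21/11}\subset L^{3/2}$. Together with \eqref{bad}, \eqref{d1} and $\beta\ge7/4$, this gives
\[
\operatorname{meas}\{d_2>s\}\le C\min\Big\{1,\ \Big(\frac{1+S}s\Big)^{3/2},\ \Big(\frac{S+n}s\Big)^{7/4}\Big\}.
\]
We multiply by $s^{1/2}$ and integrate, using the three bounds on $(0,1)$, on $(1,(S+n)^7)$ and on $((S+n)^7,\infty)$, respectively. We find $\|d_2\|_{3/2}^{3/2}\le C(1+S)^{3/2}\log(S+n)$. Therefore
\begin{equation}\label{S4}
\int_\T r\,d_2^{3/7}\,dz\le R\,\|d_2\|_{3/2}^{3/7}\le C(1+S)^{3/7}\big(\log(S+n)\big)^{2/7}.
\end{equation}
Combining \eqref{S2}--\eqref{S4}, we obtain
\[
(1+S)^2\le C\log(S+n)\le C\log n+C\log(1+S),
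\]
which implies \eqref{Slog}.

By \eqref{Y} and \eqref{Slog}, $Y(\tau)^4\le Cn(\tau)^2\log n(\tau)$ for every $\tau\le T$. We square \eqref{n} and absorb the term $S^2\le C\log n$. This leads to
\[
n(\tau)^2\le C+C\int_0^\tau n(t)^2\log n(t)\,dt .
\]
The right-hand side $Z(\tau)\ge4$ satisfies $Z'\le CZ\log Z$. Hence $n(T)\le C$, and Proposition \ref{prop-ap} is proved. \qed

\subsection{$L^p$ Estimate for $p\ge7/4$}\label{sec-Lp}

We prove Theorem \ref{thm-ex}(iii). We use Subsection \ref{sec-apriori} with the exponent $7/4$ in place of $p$, and with
\[
\theta_0^\flat=0,\qquad\tau=T,\qquad\sigma=\tfrac17,\qquad\beta=\tfrac74,\qquad\gamma=\tfrac{49}{32}.
\]
Then $n$ and $\|\phi\|_\gamma$ are bounded. By \eqref{layer2}, $e=\sup_t|\eta|_2$ is bounded in $L^{49/32}$. By \eqref{ker}, $d\le CI_{2/3}e+CI_{5/7}r$, so $d$ is bounded in $L^{147/47}$. Since $147/47>3$, the function $\phi=rd^{1/7}$ is bounded in $L^a$ for some $a$ with
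\[
\frac1a<\frac47+\frac1{21}=\frac{13}{21}.
\]
By \eqref{layer2}, the same is true of $e$. Now \eqref{ker} gives $|w[\eta]|_{7/3}\le CI_{8/21}e\le C$, and \eqref{trace} gives $|w[\rho]|_{7/3}\le CR$. Thus $|w|_{7/3}\le C$ for a.e.\ $(z,t)$.

It follows that $|G|\le C|\theta|_{7/4}+N$. By \eqref{duh} and Gr\"onwall's inequality,
\[
\sup_t|\theta|_{7/4}+\int_0^T|G|\,dt\le C\big(1+|\theta_0|_{7/4}\big)\le C\big(1+|\theta_0|_p\big).
\]
Next we use \eqref{ker} with $a=7/4$ and $b=p$. Here $\nu=\frac57-\frac2{3p}<1-\frac1p$, so
\[
|w|_p\le CI_\nu\big(1+|\theta_0|_p\big)\le C .
\]
Inserting the last two estimates in \eqref{duh}, we obtain \eqref{persist}. If $p<\infty$, then \eqref{duh} shows that $\theta$ is continuous in $t$ with values in $L^p(\T^2)$ in almost every layer. By \eqref{persist} and dominated convergence, $\theta\in C([0,T];L^p_0)$. \qed

\subsection{Passing to the Limit}

\begin{proposition}\label{prop-comp}
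Let $4/3<p<2$. Let $\theta_j$ be weak solutions on $[0,T]$ that satisfy \eqref{ap} with a common constant, and whose data $\theta_{0,j}$ converge to $\theta_0$ in $L^p_0$. Then a subsequence converges in $L^1(\T;C([0,T];L^p(\T^2)))$, and hence in $C([0,T];L^1(\Omega))$, to a weak solution $\theta$ with data $\theta_0$.

If in addition $\theta_{0,j}\to\theta_0$ in $L^a_0$ for some $a\in[7/4,\infty)$, then a subsequence converges in $C([0,T];L^a(\Omega))$.
\end{proposition}

\begin{proof}
\emph{Step 1: the velocities.} Let $V_j(z)=\sup_t\|(\bu_j,w_j)\|_{W^{1,p'}(\T^2)}$. By \eqref{W1} and \eqref{ap}, $V_j$ is bounded in $L^\gamma$. For $k\in\mathbb Z^2$, the equation gives, in almost every layer,
\begin{align*}
\big|\ov{(\theta_j(t)-\theta_j(s))e^{-ik\cdot x}}\big|&\le C_{k,T}\,Q_j\min\big\{1,|t-s|^{1/2}V_j\big\}\\
&\le C_{k,T}\,|t-s|^{\frac{\gamma-1}2}Q_jV_j^{\gamma-1}.
\end{align*}
The product $Q_jV_j^{\gamma-1}$ is bounded in $L^1(\T)$. So each Fourier coefficient of $\theta_j$ on $\Omega$ is bounded and equicontinuous in $t$. Along a subsequence, each of them converges uniformly on $[0,T]$.

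By \eqref{rep} and \eqref{semi}, the map $f\mapsto(\bu[f],w[f])$ is a convolution in $z$. Its kernel $\mathcal K$ is integrable on $\T$, with values in the operators from $L^p(\T^2)$ to $W^{1,p'}(\T^2)$. In this norm, $\mathcal K$ is a limit of kernels $\mathcal K'$ that contain only finitely many frequencies $(k,k_3)$. Indeed, we may discard a small neighborhood of $s=0$ in \eqref{rep}, truncate the series in $k$, which then converges absolutely, and approximate the remaining scalar kernels by trigonometric polynomials. For each such $\mathcal K'$, the sequence $\mathcal K'*\theta_j$ converges uniformly together with its spatial derivatives, and
\[
\int_\T\sup_t\|(\mathcal K-\mathcal K')*\theta_j\|_{W^{1,p'}}\,dz\le\|\mathcal K-\mathcal K'\|_{L^1}\|Q_j\|_1 .
\]
Hence $(\bu_j,w_j)$ converges in $L^1(\T;C([0,T];W^{1,p'}))$ to a limit $(\bu,w)$. Along a further subsequence, $N_j$ converges weakly in $L^2(0,T)$ to some $N$, and for a.e.\ $z$
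\begin{equation}\label{conv}
(\bu_j,w_j)\to(\bu,w)\ \text{ in }C([0,T];W^{1,p'}(\T^2)),\qquad\theta_{0,j}\to\theta_0\ \text{ in }L^p(\T^2).
\end{equation}

\emph{Step 2: the temperature in a layer.} Fix $z$ as in \eqref{conv}. Write $W(t,s)=U(t,s)w(s)$, and define $W_j$ likewise. Let $\theta\in C([0,T];L^p(\T^2))$ be the solution of the linear Volterra equation
\[
\theta(t)=U(t,0)\theta_0-\int_0^t\big(\ov{\theta w}-N\big)(s)\,W(t,s)\,ds .
\]
Subtracting it from \eqref{duh} for $\theta_j$, we get
\begin{align*}
\theta_j(t)-\theta(t)={}&-\int_0^t\ov{(\theta_j-\theta)w_j}\,W_j\,ds+\big(U_j(t,0)\theta_{0,j}-U(t,0)\theta_0\big)\\
&-\int_0^t\ov{\theta(w_j-w)}\,W_j\,ds-\int_0^t\big(\ov{\theta w}-N_j\big)(W_j-W)\,ds\\
&+U(t,0)\int_0^t(N_j-N)\,W(0,s)\,ds .
\end{align*}
The last four terms tend to zero in $L^p(\T^2)$, uniformly in $t$. For the first two of them this follows from (T2) and \eqref{conv}. For the third, $\sup_t|W_j(t,s)-W(t,s)|_p$ is bounded and tends to zero for each $s$, so it tends to zero in $L^2(0,T)$. For the fourth, we approximate the continuous function $s\mapsto W(0,s)$ by step functions and use the weak convergence of $N_j$. By Gr\"onwall's inequality, $\theta_j\to\theta$ in $C([0,T];L^p(\T^2))$. In particular $F_j\to F:=\ov{\theta w}$ uniformly in $t$.

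\emph{Step 3: identification of the limit.} By \eqref{ap}, the functions $\sup_t|\theta_j|_p$ and $\|F_j\|_{L^2(0,T)}$ are bounded in $L^\gamma(\T)$, with $\gamma>1$. Vitali's theorem gives
\[
\theta_j\to\theta\ \text{ in }L^1(\T;C([0,T];L^p(\T^2))),\qquad F_j\to F\ \text{ in }L^1(\T;L^2(0,T)).
\]
Thus $(\bu,w)=(\bu[\theta],w[\theta])$, $N=\int_\T F\,dz$, and $N_j\to N$ strongly in $L^2(0,T)$. The inequality in Definition \ref{def}(b) passes to the limit by Fatou's lemma, and (c) follows from (T1). So $\theta$ is a weak solution.

For the last assertion, we may assume that $\theta_{0,j}\to\theta_0$ in $L^a(\T^2)$ for a.e.\ $z$, and that the functions $|\theta_{0,j}|_a$ have a common majorant in $L^a(\T)$. In almost every layer, $w_j\to w$ uniformly and $G_j\to G$ in $L^2(0,T)$. So \eqref{duh} and (T2) give $\sup_t|\theta_j-\theta|_a\to0$. We conclude by \eqref{persist} and dominated convergence.
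\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
Part (iii) was proved in Subsection \ref{sec-Lp}. For (i) and (ii) we may assume that $p\le7/5$. Let $\theta_{0,j}$ be mollifications of $\theta_0$. By Theorem A and Lemma \ref{lem-eq}, they have global weak solutions $\theta_j$. We apply Proposition \ref{prop-ap} with $M=0$ and $R\le\|\theta_0\|_p$. It gives \eqref{ap} uniformly in $j$, for every $T$ if $p=7/5$, and for $T=\min(1,\varepsilon_B)$ with $B\ge\max(1,\|\theta_0\|_p)$ otherwise. Proposition \ref{prop-comp} yields a weak solution on $[0,T]$. If $p=7/5$, a diagonal argument over $T=1,2,\dots$ yields a global one.
\end{proof}

\section{Uniqueness and Continuous Dependence on Initial Data}\label{sec-gen}

In this section we prove Theorem \ref{thm-gen}. Fix $4/3<p<\infty$. Let $\mathcal S_T(\theta_0)\subset C([0,T];L^1(\Omega))$ be the set of weak solutions on $[0,T]$ with data $\theta_0$.

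\subsection{Stability of the Set of Solutions}

If $\theta_0\in L^6_0$, then every weak solution belongs to $L^\infty(0,T;L^6_0)$ by Theorem \ref{thm-ex}(iii). By Lemma \ref{lem-eq} and Theorem A,
\begin{equation}\label{one}
\mathcal S_T(\theta_0)\ \text{ has exactly one element if }\theta_0\in L^6_0 .
\end{equation}

If $p\ge7/5$, let $\mathcal U_T=L^p_0$. If $p<7/5$, let
\[
\mathcal U_T=\bigcup_{B\ge\max(1,T)}\big\{\theta_0^\flat+\theta_0^\sharp\in L^p_0:\ \|\theta_0^\flat\|_2\le B,\ \|\theta_0^\sharp\|_p<\min(1,\varepsilon_B)\big\}.
\]
The set $\mathcal U_T$ is open, it contains $L^p_0\cap L^6_0$, and it decreases as $T$ increases. Each of its points has a neighborhood in which Proposition \ref{prop-ap} applies with a fixed $B$. When $p\ge2$, we use Propositions \ref{prop-ap} and \ref{prop-comp} with the exponent $7/4$. We obtain the following property.
\begin{enumerate}
\item[(P)] If $\theta_{0,j}\to\theta_0\in\mathcal U_T$ in $L^p_0$ and $\theta_j\in\mathcal S_T(\theta_{0,j})$, then a subsequence of $\theta_j$ converges to an element of $\mathcal S_T(\theta_0)$. The convergence holds in $C([0,T];L^1(\Omega))$, and in $C([0,T];L^p(\Omega))$ if $p\ge7/4$.
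\end{enumerate}
Taking smooth $\theta_{0,j}$, we see that $\mathcal S_T(\theta_0)\ne\emptyset$ for every $\theta_0\in\mathcal U_T$.

\subsection{The Generic Set}

By (P), the diameter of $\mathcal S_T(\theta_0)$ in $C([0,T];L^1(\Omega))$ is an upper semicontinuous function of $\theta_0\in\mathcal U_T$. Therefore
\[
\mathcal G=\bigcap_{T\in\mathbb Q,\ T>0}\ \bigcap_{i\ge1}\big\{\theta_0\in\mathcal U_T:\ \operatorname{diam}\mathcal S_T(\theta_0)<1/i\big\}
\]
is a $G_\delta$ subset of $L^p_0$. By \eqref{one} it contains $L^p_0\cap L^6_0$, so it is dense.

Let $\theta_0\in\mathcal G$. For each rational $T$ there is exactly one weak solution on $[0,T]$. These solutions are restrictions of one another, so they define a global solution $\theta$. Uniqueness for irrational $T$ follows by restriction and continuity in time. This proves (i). Let $\theta_{0,j}\to\theta_0$. Then $\theta_{0,j}\in\mathcal U_T$ for large $j$, so solutions $\theta_j$ exist on $[0,T]$. By (P) and uniqueness, every subsequence of $\theta_j$ has a further subsequence that converges to $\theta$. This proves (ii). \qed

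\section{Norm Inflation}\label{sec-inf}

In this section we prove Theorem \ref{thm-inf}. We first show that a perturbation of a steady state that oscillates rapidly in $z$ obeys an explicit linear equation. We then construct steady states, bounded in $L^p$, for which this equation amplifies as much as we wish.

\subsection{Oscillating Perturbations}

Let $\theta^*$ and $\xi_0$ be smooth functions on $\Omega$ with zero horizontal mean, and let $(\bu^*,w^*)$ be the velocity of $\theta^*$. We call the pair $(\theta^*,\xi_0)$ \emph{admissible} if $\ov{\theta^*w^*}$ is constant, $\min_z|w^*|_2>0$, and
\[
\bu^*\cdot\nabla_h\theta^*=\bu^*\cdot\nabla_hw^*=\bu^*\cdot\nabla_h\xi_0=0 .
\]
Then $\theta^*$ is a steady solution, and positive multiples of the pair are again admissible. The solution of $\xi_t=-w^*\,\ov{w^*\xi}$ with $\xi(0)=\xi_0$ is
\begin{equation}\label{xi}
\xi(t)=\xi_0-\frac{1-e^{-t|w^*|_2^2}}{|w^*|_2^2}\ \ov{w^*\xi_0}\ w^* .
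\end{equation}
It is smooth, and $\bu^*\cdot\nabla_h\xi=0$.

\begin{lemma}\label{lem-osc}
Let $(\theta^*,\xi_0)$ be admissible. For $m\in\mathbb N$, let $\theta_m$ be the solution with data $\theta^*+\xi_0\cos mz$. Then, for every $T>0$,
\[
\sup_{0\le t\le T}\|\theta_m(t)-\theta^*-\xi(t)\cos mz\|_2\to0\quad\text{as }m\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\tilde\theta=\theta^*+\xi\cos mz$, and define $\tilde\bu$, $\tilde w$, $\tilde G$ from $\tilde\theta$ by \eqref{symbol} and \eqref{FNG}. The symbols of $\bu[\cdot]$ and $w[\cdot]$ are bounded, and they tend to zero as $|k_3|\to\infty$ with $k$ fixed. The Fourier coefficients of $\xi$ decay rapidly, uniformly for $t\le T$. Hence, uniformly on $\Omega\times[0,T]$,
\[
\tilde\bu=\bu^*+o(1),\qquad\tilde w=w^*+o(1),\qquad\tilde G=\ov{w^*\xi}\cos mz+o(1).
\]
It follows that the residual $\mathcal R=\tilde\theta_t+\tilde\bu\cdot\nabla_h\tilde\theta+\tilde w\tilde G$ tends to zero uniformly. The difference $D=\theta_m-\tilde\theta$ vanishes at $t=0$ and solves
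\[
D_t+\bu_m\cdot\nabla_hD=-\bu[D]\cdot\nabla_h\tilde\theta-w[D]\,\tilde G-w_m(G_m-\tilde G)-\mathcal R .
\]
The functions $\tilde\theta$, $\nabla_h\tilde\theta$ and $\tilde G$ are bounded uniformly in $m$. So are $\theta_m$ and $w_m$, by \eqref{persist} with $p=\infty$ and by \eqref{ker}. Moreover $\|\bu[D]\|_2+\|w[D]\|_2\le C\|D\|_2$, and
\[
\|G_m-\tilde G\|_2\le\big\|\ov{Dw_m}+\ov{\tilde\theta\,w[D]}\big\|_2\le C\|D\|_2 .
\]
By (T1), $\|D(t)\|_2\le\int_0^t(C\|D\|_2+\|\mathcal R\|_2)\,ds$. Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Steady States with Many Scales}

\begin{proposition}\label{prop-steady}
There is $\kappa_0\in(0,\frac12]$ with the following property. Let $0<\kappa\le\kappa_0$, let $\lambda\ge2$ and $1\le\ell\le\lambda$ be integers, and let $p,q\in[1,2]$. For every $J\ge1$ there is an admissible pair $(\theta^*,\xi_0)$ with $\|\xi_0\|_p=1$ such that
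\begin{gather}
c\le|w^*|_1\le|w^*|_2\le C\quad\text{for all }z, \label{st1}\\
\|\theta^*\|_p\le C\sum_{j=0}^J\big(\kappa\,\lambda^{3-\frac5p}\,\ell^{\frac1p}\big)^j, \label{st2}\\
\big\|\ov{w^*\xi_0}\big\|_q\ge c\,\big(\kappa\,\lambda^{\frac5p-\frac3q-1}\,\ell^{\frac1q-\frac1p}\big)^J . \label{st3}
\end{gather}
The constants $c,C>0$ do not depend on $J$.
\end{proposition}

\begin{proof}
\emph{Step 1: columns.} For any smooth $\chi$ with $\ov\chi=0$, the functions
\begin{equation}\label{pot}
\psi=-\chi_z,\qquad w=\Delta_h^2\chi,\qquad\theta=-\chi_{zz}-\Delta_h^3\chi
\end{equation}
solve \eqref{m1}--\eqref{m2}. Fix a nonzero radial function $h\in C_c^\infty(\R^2)$ that is supported in the unit disc and has integral zero. Choose disjoint discs in $\T^2$ with centers $x_j$ and radii $\lambda^{-j}$, $j\ge0$. This is possible because their diameters add up to at most $4$. We take $\chi=\sum_{j=0}^J\chi_j$, where
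\[
\chi_j=\kappa^j\lambda^{-3j}A_j(z)\,h(y_j),\qquad y_j=\lambda^j(x-x_j),
\]
and the functions $A_j\in C^\infty(\T)$ are to be chosen. Then \eqref{pot} gives $\theta^*=\sum\theta_j$ and $w^*=\sum w_j$, with
\begin{equation}\label{col}
\begin{aligned}
w_j&=(\kappa\lambda)^jA_j\,(\Delta^2h)(y_j),\\
\theta_j&=-(\kappa\lambda^3)^j\big(\lambda^{-6j}A_j''\,h(y_j)+A_j\,(\Delta^3h)(y_j)\big).
\end{aligned}
\end{equation}
We set $\xi_0=w_J/\|w_J\|_p$. In each disc, all these functions and the stream function are radial. So $\bu^*\cdot\nabla_h$ annihilates $\theta^*$, $w^*$ and $\xi_0$. Since the discs are disjoint, $\ov{\theta^*w^*}=\sum_jF_j$, where
\[
F_j=(\kappa\lambda)^{2j}\big(\alpha_2A_j^2-\alpha_1\lambda^{-6j}A_jA_j''\big),
\]
with $\alpha_1=(2\pi)^{-2}\int_{\R^2}|\Delta h|^2>0$ and $\alpha_2=(2\pi)^{-2}\int_{\R^2}|\nabla\Delta^2h|^2>0$. We must choose the $A_j$ so that $\sum_jF_j$ is constant.

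\emph{Step 2: the heights.} Since $4\ell\lambda^{-3}\le1$, there is a set $\mathcal C_1$ of $\ell$ points such that the intervals $z_0+\lambda^{-3}(-2,2)$, $z_0\in\mathcal C_1$, are disjoint and lie in $(-1,1)$. Define $\mathcal C_{j+1}=\mathcal C_j+\lambda^{-3j}\mathcal C_1$. Then $\mathcal C_j$ has $\ell^j$ points, and the intervals $z_0+\lambda^{-3j}(-2,2)$, $z_0\in\mathcal C_j$, are disjoint. For $j\ge1$ we take
\[
A_j(z)=\sum_{z_0\in\mathcal C_j}a_j\big(\lambda^{3j}(z-z_0)\big),\qquad a_j\in C_c^\infty(-2,2).
\]

\emph{Step 3: balancing the flux.} We construct $a_J,a_{J-1},\dots,a_1$ in this order. Each generation cancels the flux of the finer ones, and leaves a flux of its own size. Fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Set
\[
C_*=4\alpha_2+4\alpha_1\big(\|\zeta'\|_\infty+\|\zeta''\|_\infty\big),\qquad H_{J+1}=0 .
\]
Suppose that $H_{j+1}\in C_c^\infty(-2,2)$ is given, with $|H_{j+1}|\le C_*$. Define
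\[
P_j(s)=(\kappa\lambda)^2\sum_{z_0\in\mathcal C_1}H_{j+1}\big(\lambda^3(s-z_0)\big).
\]
This function is supported in $(-1,1)$. It may be large, but its integral is small:
\begin{equation}\label{P}
|P_j|\le C_*\lambda^2,\qquad\int_\R|P_j|\,ds\le4C_*\kappa^2\ell/\lambda\le4C_*\kappa^2 .
\end{equation}
If $j\ge1$, we solve
\[
\alpha_1b\,b''=P_j,\qquad b(-2)=1,\qquad b'(-2)=0 .
\]
As long as $b\ge\frac12$, \eqref{P} gives $|b'|\le8C_*\kappa^2/\alpha_1$, which is at most $\frac1{10}$ if $\kappa_0$ is small. So $b$ exists on $[-2,2]$, with $\frac12\le b\le2$ and $|b'|\le1$. We put
\[
a_j=\zeta b,\qquad H_j=\alpha_2a_j^2-\alpha_1a_ja_j''+P_j .
\]
On $[-1,1]$ we have $H_j=\alpha_2b^2$. Outside $[-1,1]$ we have $P_j=b''=0$. In both cases $|H_j|\le C_*$, so the recursion continues. Note that $a_J=\zeta$, $|a_j|\le2$ and $|a_j''|\le C\lambda^2$. By downward induction,
\[
\sum_{i=j}^JF_i(z)=(\kappa\lambda)^{2j}\sum_{z_0\in\mathcal C_j}H_j\big(\lambda^{3j}(z-z_0)\big),\qquad1\le j\le J .
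\]
In particular $\sum_{i\ge1}F_i=P_0$, which we regard as a function on $\T$.

It remains to find $A_0=1+v$ such that $F_0+P_0=\alpha_2$. This equation reads
\[
2\alpha_2v-\alpha_1v''=\frac{\alpha_2v^2-P_0}{1+v}\quad\text{on }\T .
\]
The operator $(2\alpha_2-\alpha_1\partial_z^2)^{-1}$ is bounded from $L^1(\T)$ to $C(\T)$. By \eqref{P}, if $\kappa_0$ is small, the contraction principle in a small ball of $C(\T)$ gives a solution with $|v|\le\frac12$. By the equation, $v$ is smooth and $|v''|\le C\lambda^2$. The number $\kappa_0$ depends only on $h$ and $\zeta$.

\emph{Step 4: the estimates.} By \eqref{col}, $|w_j|_2\le C\kappa^j$. Also $|w^*|_1\ge|w_0|_1\ge c$, because $A_0\ge\frac12$. This proves \eqref{st1}, and the pair is admissible. The function $\theta_j$ is bounded by $C\lambda^2(\kappa\lambda^3)^j$, and its support has measure at most $C(\ell\lambda^{-5})^j$. This proves \eqref{st2}. Finally, since $a_J=\zeta$,
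\[
\|w_J\|_p=c_1(\kappa\lambda)^J(\ell\lambda^{-5})^{J/p},\qquad
\big\|\ov{w^*w_J}\big\|_q=\big\|\ov{w_J^2}\big\|_q=c_2\,\kappa^{2J}(\ell\lambda^{-3})^{J/q},
\]
with $c_1,c_2>0$ independent of $J$. This proves \eqref{st3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-inf}}

We choose the parameters so that the ratio in \eqref{st2} is less than one and the ratio in \eqref{st3} is greater than one.

If $p<4/3$, we take $q=1$, $\ell=\lambda$ and $\kappa=\kappa_0$. The two ratios are $\kappa_0\lambda^{3-4/p}$ and $\kappa_0\lambda^{4/p-3}$, and any large $\lambda$ will do.

If $4/3\le p<7/4$, we take $q=p$ and $\ell=1$. The two ratios are $\kappa\lambda^{3-5/p}$ and $\kappa\lambda^{2/p-1}$. Since $p<7/4$, there is $\mu$ with
\[
\max\Big(0,\ 3-\frac5p\Big)<\mu<\frac2p-1 .
\]
We take $\kappa=\lambda^{-\mu}$, with $\lambda$ so large that $\kappa\le\kappa_0$.

In both cases $q\le p$, and Proposition \ref{prop-steady} gives admissible pairs such that
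\[
\|\theta^*\|_p+\|\xi_0\|_p\le C_0\quad\text{for all }J,\qquad\big\|\ov{w^*\xi_0}\big\|_q\to\infty\quad\text{as }J\to\infty .
\]
We multiply the pairs by $\varepsilon/C_0$ and keep the notation. Then \eqref{st1} still holds, with constants that depend on $\varepsilon$ but not on $J$. By \eqref{xi},
\[
\|\xi(t)\|_q\ge c_\varepsilon\big\|\ov{w^*\xi_0}\big\|_q-\varepsilon\quad\text{for all }t\ge\varepsilon .
\]
Fix $J$ so large that the right-hand side is at least $6/\varepsilon$. Since $\xi$ is smooth,
\[
\|\xi(t)\cos mz\|_q\to\|\cos z\|_q\,\|\xi(t)\|_q\ge\tfrac12\|\xi(t)\|_q\quad\text{as }m\to\infty,
\]
uniformly for $t\le1/\varepsilon$. By Lemma \ref{lem-osc}, for large $m$ the solution with data $\theta_0=\theta^*+\xi_0\cos mz$ satisfies $\|\theta(t)\|_q\ge1/\varepsilon$ on $[\varepsilon,1/\varepsilon]$. Since $\|\theta_0\|_p\le\varepsilon$ and $\|\theta(t)\|_p\ge\|\theta(t)\|_q$, the theorem follows. \qed

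\end{document}
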